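\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\BB}{\mathbb}
\newcommand{\mcl}{\mathcal}
\newcommand{\frk}{\mathfrak}
\newcommand{\ol}{\overline}
\newcommand{\ep}{\varepsilon}
\newcommand{\bdy}{\partial}
\newcommand{\sph}{\widehat{\BB C}}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\dist}{dist}

\title{Short proofs of regularity and confluence of geodesics for the supercritical Liouville quantum gravity metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $D_h$ be a weak Liouville quantum gravity (LQG) metric, possibly supercritical. Ding and Gwynne (2021) proved that a.s.\ every filled $D_h$-metric ball is bounded by a Jordan curve which is compact and of finite Hausdorff dimension for $D_h$. We give a short proof. After one union bound the argument is deterministic. A hole-filling inequality shows that $D_h$ is H\"older continuous on these boundaries, and a covering argument shows that filled balls are locally connected. We also give complete proofs of their two theorems on confluence of geodesics, using the Cameron--Martin formula in place of local sets and the FKG inequality.
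\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Overview}

Let $h$ be a whole-plane Gaussian free field (GFF) and let $\xi>0$. The \emph{Liouville quantum gravity} (LQG) metric $D_h$ is formally obtained by weighting Euclidean length by $e^{\xi h}$. It is constructed by mollifying $h$, renormalizing distances and passing to the limit. This was done in~\cite{dddf,gm-uniqueness} for $\xi$ below a critical value $\xi_{\mathrm{crit}}$, and in~\cite{dg-tight,pfeffer,dg-uniqueness} for all $\xi$.

The \emph{supercritical} range $\xi>\xi_{\mathrm{crit}}$ corresponds to matter central charge in $(1,25)$. Here $D_h$ has a dense set of \emph{singular points}, meaning points at infinite distance from all others. Pfeffer~\cite[Proposition 1.14]{pfeffer} deduced that metric balls are not $D_h$-compact and have infinite-dimensional boundaries. Ding and Gwynne~\cite{dg} showed that the boundary of any single complementary component of a ball is nevertheless regular. They used this to carry the confluence theorems of Gwynne and Miller~\cite{gm-confluence} over to all $\xi$.

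We give simpler proofs of these results. The regularity theorem is proved in Sections~\ref{sec-estimates} and~\ref{sec-jordan}, and confluence in Section~\ref{sec-confluence}. No result of~\cite{dg}, \cite{gm-confluence} or~\cite{dg-uniqueness} is assumed.

\subsection{Filled LQG metric balls}

Fix $\xi>0$ and a weak LQG metric $D$ with parameter $\xi$ (Definition~\ref{def-metric}). Write $\mcl B_s(x)=\{z:D_h(x,z)\le s\}$ and $\sph=\BB C\cup\{\infty\}$, and set $D_h(x,\infty)=\infty$. For $y\in\sph$ and $0<s<D_h(x,y)$, the \emph{filled metric ball} $\mcl B_s^{y,\bullet}(x)$ consists of $\mcl B_s(x)$ and all points which it separates from $y$. The main theorem is~\cite[Theorem 1.4]{dg}.

\begin{thm}\label{thm-main}
There is a constant $\beta>0$, depending only on the law of $D_h$, such that a.s.\ the following holds simultaneously for all non-singular $x\in\BB C$, all $y\in\sph$ and all $s\in(0,D_h(x,y))$. The set $\bdy\mcl B_s^{y,\bullet}(x)$ is a Jordan curve, it is $D_h$-compact, and its $D_h$-Hausdorff dimension is at most $2/\beta$.
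\end{thm}

The last two assertions come from a H\"older bound, which also gives~\cite[Theorem 1.5]{dg}.

\begin{thm}\label{thm-net}
Almost surely, for all $x,y$ as above and all $0<a\le b<D_h(x,y)$, there is a random $A<\infty$ such that
\[
D_h(z,w)\le A|z-w|^\beta,\qquad \forall z,w\in\bigcup_{s\in[a,b]}\bdy\mcl B_s^{y,\bullet}(x).
\]
Consequently, the metric net $\bigcup_{0<s<D_h(x,y)}\bdy\mcl B_s^{y,\bullet}(x)$ has $D_h$-Hausdorff dimension at most $2/\beta$.
\end{thm}

The proof in~\cite{dg} is the only earlier one that we know of in the supercritical case. We share its starting point, which has a precursor for geodesics in~\cite[Section 2.4]{pfeffer}. Every point is surrounded by many annuli in which the distance around is at most a constant times the distance across, and a loop separating a point of $\bdy\mcl B_s^{y,\bullet}(x)$ from $y$ cannot lie in $\mcl B_s(x)$. From there we make two simplifications.

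First, we turn this observation into a contraction inequality for $s-D_h(x,V)$ as $V$ runs through nested disks. This is the hole-filling device of Widman~\cite{widman} from elliptic regularity. It gives Theorem~\ref{thm-net} directly, and it also shows that boundary points are at distance exactly $s$ from $x$. The covering construction of~\cite[Section 3.4]{dg} is no longer needed. Neither are the tail bounds for distances, the asymptotics of the scaling constants, or the bounds for circle averages on which it rests.

Second, as in~\cite[Proposition 2.1]{ms} for continuous metrics, we obtain a Jordan curve from local connectedness and the absence of cut points. But we prove local connectedness of the \emph{filled ball} rather than of its boundary, and we uniformize its \emph{exterior}. Local connectedness then takes one paragraph. It replaces the prime end criterion of~\cite[Section 4.1]{dg}, and the rerouting of geodesics and case analysis used to check that criterion.

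\subsection{Confluence of geodesics}

Geodesics are parametrized by $D_h$-length. Abbreviate $K_s=\mcl B_s^{\infty,\bullet}(0)$.

\begin{thm}\label{thm-point}
Almost surely, for every $s>0$ there is $t\in(0,s)$ such that all $D_h$-geodesics from $0$ to $\BB C\setminus K_s$ have the same restriction to $[0,t]$.
\end{thm}

\begin{thm}\label{thm-finite}
Almost surely, the following holds for all $0<t<s$. For each $w\in\bdy K_s$ choose, in any way, a $D_h$-geodesic $P_w$ from $0$ to $w$. Then there are only finitely many distinct paths $P_w|_{[0,t]}$.
\end{thm}

Theorem~\ref{thm-point} is~\cite[Theorem 1.6]{dg}. Choosing leftmost geodesics in Theorem~\ref{thm-finite} gives~\cite[Theorem 1.7]{dg}.

The overall plan is due to~\cite{gm-confluence}: build shields which block the geodesics from a small boundary arc, iterate until finitely many arcs are left, and then reduce to one. We estimate the probability of a shield by counting perturbations of the field, in the spirit of the counting argument of~\cite{dg-uniqueness}, and we iterate along deterministic times. Local sets, stopping times, the FKG inequality and the auxiliary metric with large parameter used in~\cite{dg} do not appear.

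\subsection{Outline}

Section~\ref{sec-prelim} lists the axioms and the results we quote. Section~\ref{sec-estimates} proves Theorem~\ref{thm-net}, and Section~\ref{sec-jordan} finishes the proof of Theorem~\ref{thm-main}. Section~\ref{sec-confluence} treats confluence.

\section{Preliminaries}\label{sec-prelim}

\subsection{Notational conventions}

Topological terms, diameters and $\dist$ are Euclidean unless we say otherwise, while ``length'' and $\len$ refer to $D_h$. We write $B_r(z)$ for an open Euclidean disk and $\BB A_{r,r'}(z)=B_{r'}(z)\setminus\ol{B_r(z)}$.

A \emph{crossing} of an annulus $A$ is a path in $\ol A$ joining its two boundary circles. A \emph{loop around $A$} is a closed path in $A$ separating them. The infima of their lengths are $D_h(\text{across }A)$ and $D_h(\text{around }A)$.

We write $h_r(z)$ for the average of $h$ on $\bdy B_r(z)$ and normalize by $h_1(0)=0$. All $\sigma$-algebras are completed.

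\subsection{Weak LQG metrics}

\begin{defn}[{\cite[Definition 1.6]{pfeffer}}]\label{def-metric}
A \emph{weak LQG metric} with parameter $\xi$ is a measurable map $h\mapsto D_h$ from distributions on $\BB C$ to lower semicontinuous metrics $\BB C\times\BB C\to[0,\infty]$ which satisfies the following whenever $h$ is a whole-plane GFF plus a continuous function.
\begin{enumerate}[I.]
\item \textbf{Length space.} A.s., $D_h(z,w)$ is the infimum of the lengths of paths from $z$ to $w$.
\item \textbf{Locality.} For deterministic open $U$, the internal metric $D_h(\cdot,\cdot;U)$, obtained by allowing only paths in $U$, is a.s.\ determined by $h|_U$.
\item \textbf{Weyl scaling.} A.s., for all continuous $f$, the metric $D_{h+f}$ is obtained by weighting $D_h$-length by $e^{\xi f}$.
\item \textbf{Translation invariance.} For deterministic $z$, a.s.\ $D_{h(\cdot+z)}=D_h(\cdot+z,\cdot+z)$.
\item \textbf{Tightness across scales.} There are constants $\frk c_r>0$ such that, for a whole-plane GFF $h$ and any fixed annulus $A$, the variables $\frk c_r^{-1}e^{-\xi h_r(0)}D_h(\text{across }rA)$ and $\frk c_r^{-1}e^{-\xi h_r(0)}D_h(\text{around }rA)$ and their reciprocals are tight over $r>0$. Moreover, for some $\Lambda>1$ we have $\Lambda^{-1}\delta^\Lambda\le\frk c_{\delta r}/\frk c_r\le\Lambda\delta^{-\Lambda}$ whenever $\delta\in(0,1)$.
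\end{enumerate}
\end{defn}

\subsection{Results from prior work}

Throughout the paper we set
\[
\ep_n:=64^{-n},\qquad\text{so that}\qquad \ep_n^{1/2}=8^{-n}.
\]
Theorems~\ref{thm-main} and~\ref{thm-net} use three quoted results.

\begin{lem}[{\cite[Proposition 1.12 and Lemma 3.12]{pfeffer}}]\label{lem-basic}
Almost surely, any two non-singular points are at finite distance and are joined by a $D_h$-geodesic, and every ball $\mcl B_s(x)$ is Euclidean-bounded.
\end{lem}

By lower semicontinuity, $\mcl B_s(x)$ is then compact, and $D_h$ has a positive lower bound on $\{(z,w)\in\mcl B_s(x)^2:|z-w|\ge\ep\}$ for each $\ep>0$. Thus paths of finite length are Euclidean-continuous, $\mcl B_s(x)$ is connected, and
\begin{equation}\label{eqn-short}
\text{the diameter of a path in $\mcl B_s(x)$ tends to $0$ uniformly as its length tends to $0$.}
\end{equation}

The next lemma is the case $(s_1,s_2,a,b)=(\frac18,\frac78,3\log 64,\frac12)$ of~\cite[Lemma 3.1]{gm-local}.

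\begin{lem}[\cite{gm-local}]\label{lem-iterate}
There are universal constants $p_0<1$ and $c_0<\infty$ with the following property. Fix $z\in\BB C$ and $r>0$. For $k\in\BB N$, let $E_k$ be an event of probability at least $p_0$ which is determined by the restriction of $h$ to $\BB A_{8^{-k}r,\,7\cdot8^{-k}r}(z)$ modulo additive constant. Then for each $n$, with probability at least $1-c_0\ep_n^3$, at least $n/2$ of the events $E_{n+1},\dots,E_{2n}$ occur.
\end{lem}

\begin{lem}[Carath\'eodory's continuity theorem, {\cite[Theorem 2.1]{pom}}]\label{lem-cara}
Let $O\subset\sph$ be a simply connected domain whose complement is locally connected and has more than one point. Then every conformal map from the unit disk $\BB D$ onto $O$ extends continuously to $\ol{\BB D}$.
\end{lem}

The remaining facts are needed only in Section~\ref{sec-confluence}.

\begin{lem}[{\cite[Lemma 3.1 and Proposition 1.9]{pfeffer}}]\label{lem-tight}
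Let $H_1,H_2$ be disjoint compact subsets, possibly points, of a connected open set $U$. The variables $\frk c_r^{-1}e^{-\xi h_r(0)}D_h(rH_1,rH_2;rU)$ are tight over $r>0$. In particular, a deterministic point is a.s.\ non-singular. Furthermore, there is $Q>0$ such that $\frk c_{\delta r}/\frk c_r=\delta^{\xi Q+o(1)}$ as $\delta\to0$, uniformly in $r$.
\end{lem}

\section{Estimates for the boundary of a filled metric ball}\label{sec-estimates}

\subsection{Good annuli}

By Axioms III--V and the translation invariance of $h$ modulo additive constant, we can fix $C>0$ so that each annulus $A=\BB A_{2r,3r}(z)$ satisfies
\begin{equation}\label{eqn-good}
D_h(\text{around }A)<C\,D_h(\text{across }A)
\end{equation}
with probability at least $p_0$. Call an annulus \emph{good} if it satisfies~\eqref{eqn-good}. Call a point $z$ \emph{$n$-surrounded at scale $r$} if there are at least $n/2$ disjoint concentric good annuli whose closures lie in $\BB A_{\ep_nr,\,\ep_n^{1/2}r}(z)$ and separate its boundary circles. We omit the scale when $r=1$, which is the only case used before Section~\ref{sec-confluence}. The following union bound is the same as in~\cite[Lemma 3.8]{dg}.

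\begin{lem}\label{lem-surround}
Fix $R>0$. With probability $1-O(\ep_n)$, uniformly in $z_0$ and $r$, every point of $B_{Rr}(z_0)$ is $n$-surrounded at scale $r$.
\end{lem}
\begin{proof}
For $v\in\ep_nr\BB Z^2$, let $E_k$ be the event that $\BB A_{2\cdot8^{-k}r,\,3\cdot8^{-k}r}(v)$ is good. By Axioms II and III, Lemma~\ref{lem-iterate} applies. If at least $n/2$ of $E_{n+1},\dots,E_{2n}$ occur, then every point of $B_{\ep_nr}(v)$ is $n$-surrounded at scale $r$. We can cover $B_{Rr}(z_0)$ by $O(\ep_n^{-2})$ such disks.
\end{proof}

By the Borel--Cantelli lemma, a.s.
\begin{equation}\label{eqn-all}
\text{for each $R>0$ and all large enough $n$, every point of $B_R(0)$ is $n$-surrounded.}
\end{equation}
Until the end of Section~\ref{sec-jordan} we fix a realization of $D_h$ which satisfies~\eqref{eqn-all} and the conclusion of Lemma~\ref{lem-basic}. We argue deterministically, so our conclusions hold for all $x,y,s$ at once.

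\subsection{Hole-filling}

Fix a non-singular $x$ and a point $y\in\sph$. For $0<s<D_h(x,y)$, let $O_s$ be the component of $\sph\setminus\mcl B_s(x)$ containing $y$, and let
\[
\Gamma_s:=\bdy O_s=\bdy\mcl B_s^{y,\bullet}(x)\subset\mcl B_s(x).
\]
Put $\theta=C/(C+1)$ and $C'=(C+2)/\theta$. Define $\beta>0$ by $64^{-\beta}=\theta^{1/2}$, so that $\ep_n^\beta=\theta^{n/2}$.

\begin{lem}\label{lem-hole}
Suppose that $z$ is $n$-surrounded, that $x,y\notin B_{\ep_n^{1/2}}(z)$, and that $B:=B_{\ep_n}(z)$ meets $\Gamma_s$. Then $D_h(x,B)\ge s-C's\ep_n^\beta$, and $B\cap\mcl B_s(x)$ has $D_h$-diameter at most $C's\ep_n^\beta$.
\end{lem}
\begin{proof}
Let $A_1,\dots,A_N$, with $N\ge n/2$, be the good annuli surrounding $z$, listed from the outside in. Let $V_j$ be the closed disk bounded by the outer circle of $A_j$, and let $V_{N+1}=B$. Set
\[
m_j:=s-D_h(x,V_j)\in[0,s].
\]
A path from $x$ to $V_{j+1}$ must reach $V_j$ and then cross $A_j$, so $D_h(\text{across }A_j)\le m_j-m_{j+1}$. Hence there is a loop $\pi_j$ around $A_j$ of length at most $C(m_j-m_{j+1})$.

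This loop separates $x$ from $V_{j+1}$, so $D_h(x,\pi_j)\le s-m_{j+1}$. It also separates $y$ from $B$. The connected set $O_s$ contains $y$ and meets $B$, so $\pi_j$ contains a point of $O_s$. That point is at distance more than $s$ from $x$. Therefore
\[
m_{j+1}\le\len(\pi_j)\le C(m_j-m_{j+1}),\qquad\text{that is,}\qquad m_{j+1}\le\theta m_j.
\]
It follows that $(C+2)m_N\le(C+2)\theta^{N-1}s\le C's\ep_n^\beta$. Since $B\subset V_N$, this gives the first claim.

If $w\in B\cap\mcl B_s(x)$, a geodesic from $x$ to $w$ hits $\pi_N\subset V_N$ no earlier than time $s-m_N$ and ends by time $s$. So $D_h(w,\pi_N)\le m_N$. Since $\len(\pi_N)\le Cm_N$, any two such points $w$ are within distance $(C+2)m_N$ of each other.
\end{proof}

\begin{lem}\label{lem-sphere}
Every $z\in\Gamma_s$ satisfies $D_h(x,z)=s$. Hence $\mcl B_t(x)\cap\ol{O_s}=\emptyset$ for all $t<s$.
\end{lem}
\begin{proof}
Since $x$ is non-singular, there is a geodesic from $x$ of arbitrarily small length $\eta>0$. By~\eqref{eqn-all} it crosses arbitrarily small good annuli surrounding $x$. Each of these has a loop around it which meets the geodesic and has length less than $C\eta$. If $(C+1)\eta<s$ and the annulus is small enough, this loop lies in $\mcl B_s(x)$ and separates a neighborhood of $x$ from $y$. Thus $x\notin\Gamma_s$.

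Clearly $y\notin\Gamma_s$. So Lemma~\ref{lem-hole} applies at any $z\in\Gamma_s$ for all large $n$, and letting $n\to\infty$ gives $D_h(x,z)\ge s$. The reverse inequality holds since $\Gamma_s\subset\mcl B_s(x)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-net}]
The set $\mcl N=\bigcup_{s\in[a,b]}\Gamma_s$ lies in the compact set $\ol{O_a}\cap\mcl B_b(x)$, which contains neither $x$ nor $y$. So there is $n_0$ such that Lemma~\ref{lem-hole} applies for all $n\ge n_0$, $s\in[a,b]$ and $z\in\Gamma_s$.

Let $z\in\Gamma_s$ and $w\in\Gamma_t$ with $a\le t\le s\le b$. If $\ep_{n+1}\le|z-w|<\ep_n$ for some $n\ge n_0$, then both points lie in $B_{\ep_n}(z)\cap\mcl B_s(x)$, so
\[
D_h(z,w)\le C'b\,(64|z-w|)^\beta.
\]
If $|z-w|\ge\ep_{n_0}$, we use $D_h(z,w)\le2b$. This proves the H\"older bound. A $\beta$-H\"older image of a planar set has Hausdorff dimension at most $2/\beta$, and the metric net is a countable union of sets of the form $\mcl N$.
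\end{proof}

\section{Boundaries of filled metric balls are Jordan curves}\label{sec-jordan}

We keep the setting of Section~\ref{sec-estimates}, fix $s$, and write $O=O_s$, $\Gamma=\Gamma_s$ and $F=\sph\setminus O$. In this section diameters, disks and $\dist$ are spherical. The next proof checks Sierpi\'nski's criterion~\cite{sierpinski}.

\begin{lem}\label{lem-lc}
The set $F$ is locally connected.
\end{lem}
\begin{proof}
Let $\ep>0$. By~\eqref{eqn-short}, there is $t<s$ such that $P([t,s])$ has diameter less than $\ep$ for every geodesic $P$ from $x$ to $\Gamma$. By Lemma~\ref{lem-sphere},
\[
H:=\mcl B_t(x)\cup\{z\in F:\dist(z,\Gamma)\ge\ep\}
\]
is a compact subset of the interior of $F$. Cover it by finitely many disks contained in $F$, each of diameter less than $\ep$. Every point of $F\setminus H$ is joined to $H$ by a path in $F$ of diameter less than $2\ep$: go straight to a nearest point of $\Gamma$, then backwards along a geodesic. Attach to each disk those paths which end in it, and take closures. This expresses $F$ as a finite union of compact connected sets of diameter at most $5\ep$.

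The union of those sets which contain a given point is a connected neighborhood of that point in $F$, of diameter at most $10\ep$. So every point has arbitrarily small connected neighborhoods.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
The set $\Gamma$ is Euclidean-compact, so $D_h$-compactness and the dimension bound follow from Theorem~\ref{thm-net}.

The domain $O$ is simply connected, being a complementary component of the continuum $\mcl B_s(x)$. By Lemmas~\ref{lem-cara} and~\ref{lem-lc}, a conformal map $\phi:\BB D\to O$ extends continuously to $\ol{\BB D}$, and then $\phi(\bdy\BB D)=\Gamma$. It remains to show that $\phi$ is injective on $\bdy\BB D$.

Suppose that $\phi(u)=\phi(v)=z$ for distinct $u,v\in\bdy\BB D$. The radii to $u$ and $v$ are mapped onto a Jordan curve $J\subset O\cup\{z\}$. By Lemma~\ref{lem-sphere}, a geodesic from $x$ to a point of $\Gamma\setminus\{z\}$ meets $\ol O$ only at its endpoint, so it avoids $J$. Hence the component $V$ of $\sph\setminus J$ which does not contain $x$ is disjoint from $\Gamma$. As $\phi(0)\in\bdy V$, the set $V$ meets $O$, and so $V\subset O$.

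Thus $V$ is the image of one of the two sectors between the radii. The circular arc bounding this sector is mapped into $\ol V\cap\Gamma=\{z\}$. This is impossible, since by Schwarz reflection a conformal map cannot be constant on a boundary arc.
\end{proof}

\section{Confluence of geodesics}\label{sec-confluence}

From now on $x=0$, $y=\infty$ and $O_u=\BB C\setminus K_u$. By Theorem~\ref{thm-main} and Lemma~\ref{lem-sphere}, $K_u$ is a closed Jordan domain with $0$ in its interior, and a geodesic from $0$ can meet $\Gamma_u$ only at time $u$. So a geodesic from $0$ which ends in $K_u$ stays in $K_u$, and one which ends in $O_u$ lies in $O_u$ at all times after $u$. For $t<u$, set
\[
X_{t,u}:=\{P(t):P\text{ is a geodesic from $0$ to a point of }\Gamma_u\}\subset\Gamma_t.
\]
This set shrinks as $u$ grows.

\subsection{Perturbing and rescaling the field}

For $f\in C_c^\infty(B_1(0))$, write $\ell(f)=(h,f)_\nabla-\frac12(f,f)_\nabla$, where $(\cdot,\cdot)_\nabla$ is the Dirichlet inner product. The Cameron--Martin formula states that for $\Phi\ge0$,
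\begin{equation}\label{eqn-cm}
\BB E[\Phi(h)]=\BB E\big[\Phi(h-f)e^{\ell(f)}\big].
\end{equation}
If $\Phi$ is invariant under adding constants, this holds for all $f\in C_c^\infty(\BB C)$.

Let $\mcl G_u$ be the set of geodesics from $0$ of length at most $u$. It determines $K_t$ for all $t\le u$. By Weyl scaling, a path has the same length for $D_h$ and $D_{h-f}$ until it reaches the support of $f$. Hence
\begin{equation}\label{eqn-stable}
\text{if the support of $f$ misses $K_u$, then $h$ and $h-f$ have the same $\mcl G_u$.}
\end{equation}

Fix a smooth $\varphi\ge0$ which equals $1$ on $B_{1/4}(0)$ and has support $\ol{B_{1/3}(0)}$. A \emph{$\delta$-bump} is a function $\varphi((\cdot-v)/\delta)$ with $v\in\frac\delta4\BB Z^2$. Its support is a disk of diameter less than $\delta$, and its Dirichlet energy does not depend on $\delta$ or $v$. At each point, some $\delta$-bump equals $1$.

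For $r>0$, define $D^r_g(z,w)=\frk c_r^{-1}D_{g(\cdot/r)}(rz,rw)$. This is a weak LQG metric with scaling constants $\frk c_{\delta r}/\frk c_r$, $\delta>0$. The field $g=h(r\cdot)-h_r(0)$ has the law of $h$, and $D_g^r$ is a constant multiple of $D_h(r\cdot,r\cdot)$. The tight families of laws in Axiom V and Lemma~\ref{lem-tight} are the same for $D^r$ as for $D$. Our constants depend on the metric only through $\xi$ and the bounds in Axiom V and Lemma~\ref{lem-tight}, so the estimates below hold \emph{uniformly over the metrics $D^r$}.

\begin{lem}\label{lem-loop}
Suppose that $w$ is $n$-surrounded at scale $r$ and lies on a path of length at most $L$ which leaves $B_{\ep_n^{1/2}r}(w)$. Then there is a loop around $\BB A_{\ep_nr,\,\ep_n^{1/2}r}(w)$ of length less than $2CL/n$.
\end{lem}
\begin{proof}
The path crosses at least $n/2$ disjoint good annuli, so one of them has distance across at most $2L/n$.
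\end{proof}

\subsection{Planarity of geodesics}

We first prove uniqueness of geodesics by a perturbation argument, as in~\cite[Theorem 1.2]{mq}.

\begin{lem}\label{lem-unique}
Almost surely, for each $q\in\BB Q^2$ there is exactly one geodesic from $0$ to $q$.
\end{lem}
\begin{proof}
If there are two, then one of them contains a point which is not on the other. So for some $k$ there is a $2^{-k}$-bump $\psi$ which equals $1$ somewhere on the first and vanishes on the second. Then $\lambda\mapsto D_{h+\lambda\psi}(0,q)$ is constant on $[0,\infty)$ and strictly smaller on $(-\infty,0)$.

For fixed $\psi$ and $q$, at most one of the fields $h+\mu\psi$, $\mu\in\BB R$, has this property. By Fubini's theorem it has probability zero for almost every $\mu$. By~\eqref{eqn-cm} it then has probability zero for $\mu=0$. There are only countably many pairs $(\psi,q)$.
\end{proof}

For $t<u$ and $I\subset\Gamma_t$, let $\Delta_u(I)$ be the set of points of $\Gamma_u$ which are reached by some geodesic from $0$ passing through $I$.

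\begin{lem}\label{lem-planar}
Almost surely, the following holds for all $0<t<u$.
\begin{enumerate}[(a)]
\item If geodesics from $0$ to two distinct points of $\Gamma_u$ meet at time $t$, then they agree on $[0,t]$.
\item If $I,I'\subset\Gamma_t$ are disjoint connected sets, then $\Delta_u(I)$ and $\Delta_u(I')$ are connected and have disjoint interiors relative to $\Gamma_u$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $I\subset\Gamma_t$ be connected. Let $P,P'$ be geodesics from $0$ through $I$ to distinct points $w,w'\in\Gamma_u$. The set $P([t,u])\cup I\cup P'([t,u])$ contains a simple arc $c$ from $w$ to $w'$. This arc avoids $0$ and meets $\Gamma_u$ only at its ends, so it cuts $K_u$ into two closed Jordan domains. Let $H$ be the one which does not contain $0$. Every geodesic from $0$ to $H$ stays in $K_u$, and therefore meets $c$.

For (a), take $I=\{P(t)\}=\{P'(t)\}$ and choose $q\in H\cap\BB Q^2$. The geodesic to $q$ meets $P$ or $P'$ at some time $t'\ge t$. So both $P|_{[0,t]}$ and $P'|_{[0,t]}$ can be continued to geodesics to $q$, and they agree by Lemma~\ref{lem-unique}.

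For (b), consider a geodesic from $0$ to a point of the open arc $(H\cap\Gamma_u)\setminus\{w,w'\}$. Either it meets $I$, or it meets $P$ or $P'$ at some time $t'\ge t$. In the second case it also passes through $I$, by (a). Thus any two points of $\Delta_u(I)$ are the ends of an open arc contained in $\Delta_u(I)\setminus\Delta_u(I')$. In particular, $\Delta_u(I)$ is connected. Moreover, $\Delta_u(I)\cap\Delta_u(I')$ cannot contain an open arc, since both open arcs between two of its points would then meet $\Delta_u(I')$.
\end{proof}

Say that a set \emph{hides} $E\subset\Gamma_u$ if it meets every path from $E$ to $\infty$ in $\ol{O_u}$.

\begin{lem}\label{lem-hide}
\begin{enumerate}[(a)]
\item A path in $\ol{O_u}$ with both endpoints on $\Gamma_u$ hides a closed arc of $\Gamma_u$, possibly a point, which joins these endpoints.
\item Suppose $K_u\subset B_{1/2}(0)$ and $\ep\in(0,1)$. Let $\mcl I$ be a family of disjoint arcs of $\Gamma_t$, where $t<u$. For all but $O(\ep^{-2})$ arcs $I\in\mcl I$, the set $\Delta_u(I)$ is hidden by a path of diameter less than $\ep$ which meets $\Gamma_u$. The implicit constant is universal.
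\end{enumerate}
\end{lem}
\begin{proof}
Identify $\ol{O_u}$ homeomorphically with $(\BB R/\BB Z)\times[0,\infty)$ and lift to the closed upper half-plane. A path between real points $a$ and $b$ meets every path from the interval between them to infinite height. This proves (a).

For (b), take the closed squares of the grid $\frac\ep{10}\BB Z^2$ which meet $K_u$. The sum of their oriented boundaries avoids $K_u$ and winds once around it. It therefore contains a closed lattice walk $v_0,\dots,v_m=v_0$ with non-zero winding number, where $m=O(\ep^{-2})$. Join each $v_j$ by a segment to a nearest point $w_j\in\Gamma_u$, with $w_m=w_0$. The polygonal path $c_j$ through $w_{j-1},v_{j-1},v_j,w_j$ lies in $\ol{O_u}$ and has diameter less than $\ep$.

Lift $c_1,\dots,c_m$ consecutively. Their endpoints $a_0,\dots,a_m\in\BB R$ satisfy $|a_m-a_0|\ge1$, so the intervals between $a_{j-1}$ and $a_j$ cover a full period. Hence the closure of each component of $\Gamma_u\setminus\{w_1,\dots,w_m\}$ is hidden by some $c_j$. By Lemma~\ref{lem-planar}(b), at most $m$ of the sets $\Delta_u(I)$ have some $w_j$ in their interior. Each of the others is connected, so lies in one of these closures.
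\end{proof}

\subsection{Cutting off geodesics}

The next lemma says that, whatever $\mcl G_u$ is, geodesics are unlikely to escape from a given small disk on the boundary of $K_u$.

\begin{lem}\label{lem-shield}
There are $\alpha>0$ and events $\Omega_n$ of probability $1-O(\ep_n)$ with the following property. Fix $u>0$, $n\in\BB N$, $\ep=\ep_n$ and $z\in\ep\BB Z^2\cap B_{3/4}(0)$. Let $T$ be the event that some geodesic from $0$ to $O_u$ visits $B_{2\ep}(z)$ at a time in $[u,\infty)$ and later visits $\bdy B_{\ep^{1/2}}(z)$. Let $Y\ge0$ be a function of $\mcl G_u$ which vanishes unless $K_u$ meets both of these sets. Then
\[
\BB E[Y;\,T\cap\Omega_n]\le\ep^\alpha\,\BB E[Y].
\]
\end{lem}
\begin{proof}
\textit{Step 1: shields.} Let $\mcl R=\{8^{-k}:n<k\le2n\}$. For $r\in\mcl R$, put
\[
U_r=\BB A_{r,7r}(z),\qquad A_r=\BB A_{4r,5r}(z),\qquad a_r=D_h(\text{across }\BB A_{2r,3r}(z)).
\]
The sets $U_r$ are disjoint and lie in $B_1(0)$. Say that $r$ is a \emph{shield} if every crossing of $A_r$ is joined to $K_u$ by a path in $U_r$ of length less than $a_r$. Let $\mcl S\subset\mcl R$ be the set of shields. Whether $r\in\mcl S$ depends only on $K_u$ and on the lengths of paths in $U_r$.

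A geodesic as in the definition of $T$ crosses $\BB A_{2r,3r}(z)$ after time $u$ and then crosses $A_r$. The latter crossing lies in $O_u$ and is at $D_h$-distance at least $u+a_r$ from $0$, hence at least $a_r$ from $K_u$. Thus $\mcl S=\emptyset$ on $T$.
\medskip

\noindent\textit{Step 2: a likely event at each scale.} Given constants $L,n_0,M,b$, put $\delta=\ep_{n_0}$. Let $\mcl F_r$ be the set of functions of the form $M$ times a sum of distinct $\delta r$-bumps whose supports meet $A_r$. Let $E_r(z)$ be the event that
\begin{enumerate}[(i)]
\item $D_h(\text{around }A_r)<La_r$;
\item every point of $A_r$ is $n_0$-surrounded at scale $r$;
\item $\ell(f)\ge-b$ for all $f\in\mcl F_r$.
\end{enumerate}
This event is determined by $h|_{U_r}$ modulo additive constant.

First choose $L$ so that (i) is likely, using Axiom V. Next choose $n_0>4CL$ so that (ii) is likely, using Lemma~\ref{lem-surround}, and choose $M>0$ with $e^{-\xi M}L<1/2$. The cardinality of $\mcl F_r$ and the energies of its elements are bounded independently of $z$ and $r$, so we can then choose $b$ to make (iii) likely. In this way we arrange that $\BB P[E_r(z)]\ge p_0$ for all $z$ and $r$.

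Let $\mcl E$ be the set of $r\in\mcl R$ for which $E_r(z)$ occurs. Let $\Omega_n$ be the event that $\#\mcl E\ge n/2$ for every $z\in\ep\BB Z^2\cap B_{3/4}(0)$. By Lemma~\ref{lem-iterate} and a union bound, $\BB P[\Omega_n]=1-O(\ep_n)$.
\medskip

\noindent\textit{Step 3: creating a shield.} Let $f_r\in\mcl F_r$ be formed from exactly those bumps whose supports miss $K_u$. We claim that if $Y>0$ and $r\in\mcl E$, then $r$ is a shield for $h-f_r$. Subtracting $f_r$ changes neither $K_u$ nor $a_r$, and it increases no length.

Let $\sigma$ be a crossing of $A_r$, and let $\pi$ be a loop around $A_r$ of $D_h$-length less than $La_r$. The loop meets both $\sigma$ and $K_u$. Follow it from a point of $\sigma$ until the first point $w$ with $\dist(w,K_u)\le\delta r$, and call this segment $\pi'$. Either $\pi'$ is a single point or $f_r\ge M$ on $\pi'$. So its $D_{h-f_r}$-length is less than $a_r/2$.

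Lemma~\ref{lem-loop}, applied to $\pi$ and $w$, gives a loop around $\BB A_{\delta r,\,\delta^{1/2}r}(w)\subset U_r$ of length less than $2CLa_r/n_0<a_r/2$. It meets both of the connected sets $\sigma\cup\pi'$ and $K_u$. This proves the claim.
\medskip

\noindent\textit{Step 4: counting.} For $J\subset\mcl R$, let $f_J=\sum_{r\in J}f_r$. This is a function of $K_u$ with finitely many possible values. Let $g$ be one of them, and suppose that $Y>0$, $f_J=g$, $\mcl S=\emptyset$ and $J\subset\mcl E$.

By~\eqref{eqn-stable}, replacing $h$ by $h-g$ preserves $Y$ and $f_J$. By Step 3 and the disjointness of the $U_r$, it changes the set of shields to exactly $J$. Also $\ell(g)=\sum_{r\in J}\ell(f_r)\ge-b\,\#J$. Hence~\eqref{eqn-cm} gives
\[
\BB E[Y;\,\mcl S=J,\ f_J=g]\ \ge\ e^{-b\#J}\,\BB E[Y;\,\mcl S=\emptyset,\ J\subset\mcl E,\ f_J=g].
\]
Summing over $g$ and $J$, we obtain
\[
\BB E[Y]\ \ge\ \BB E\big[Y(1+e^{-b})^{\#\mcl E};\,\mcl S=\emptyset\big]\ \ge\ (1+e^{-b})^{n/2}\,\BB E[Y;\,T\cap\Omega_n].
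\]
The lemma follows with $64^\alpha=(1+e^{-b})^{1/2}$.
\end{proof}

\subsection{Finitely many geodesics across an LQG annulus}

\begin{prop}\label{prop-finite}
Fix $0<t<s$ and $\rho>0$. Uniformly over the metrics $D^r$,
\[
\lim_{N\to\infty}\BB P\big[\#X_{t,s}>N,\ B_\rho(0)\subset K_t,\ K_s\subset B_{1/2}(0)\big]=0.
\]
\end{prop}
\begin{proof}
\textit{Step 1: setup.} Let $u_n=t+\ep_n^{\beta/4}$, which decreases to $t$. Let $m$ be large, so that in particular $u_m<s$ and $\ep_{\lfloor m/3\rfloor}^{1/2}<\rho$. Let $R_m$ be the event that the two inclusions in the statement hold and that, for all $n\ge\lfloor m/3\rfloor$, the event $\Omega_n$ occurs and every point of $B_1(0)$ is $n$-surrounded. The conditions involving $n$ hold with probability tending to $1$ as $m\to\infty$.

If $m$ is large enough, then on $R_m$,
\begin{equation}\label{eqn-gap}
\dist\big(K_{u_n},\ol{O_{u_{n-1}}}\big)\ge2\ep_n^{1/2},\qquad\forall n>m.
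\end{equation}
Indeed, let $k=\lfloor n/3\rfloor$, so that $2\ep_n^{1/2}\le\ep_k\le64\ep_n^{1/3}$. For $w\in\Gamma_{u_{n-1}}$, Lemma~\ref{lem-hole} gives $D_h(0,B_{\ep_k}(w))\ge u_{n-1}-C's\ep_k^\beta>u_n$. So $B_{\ep_k}(w)$ misses $\Gamma_{u_n}$.

Parametrize $\Gamma_t$ by the normalized conformal map of its exterior. Let $\mcl I$ be the resulting partition of $\Gamma_t$ into $2^j$ half-open dyadic arcs. Let $N_n$ be the number of arcs of $\mcl I$ which meet $X_{t,u_n}$.
\medskip

\noindent\textit{Step 2: one step of the iteration.} We show that for $n>m$, uniformly in $j$,
\begin{equation}\label{eqn-step}
\BB P\big[R_m,\ N_n\le\ep_n^{-3},\ N_{n-1}>\ep_{n-1}^{-3}\big]=O(\ep_n^\alpha).
\end{equation}
Write $u=u_n$ and $\ep=\ep_n$. Suppose that $N_n\le\ep^{-3}$ and $B_\rho(0)\subset K_u\subset B_{1/2}(0)$. By Lemma~\ref{lem-hide}(b), to all but $O(\ep^{-2})$ of the arcs $I$ counted by $N_n$ we can assign a point $z\in\ep\BB Z^2\cap B_{3/4}(0)$ such that $B_{2\ep}(z)$ meets $K_u$ and hides $\Delta_u(I)$. Take the first such $z$ in a fixed order. Let $Y_z$ be the number of arcs assigned to $z$, and set all $Y_z=0$ if our supposition fails. Then $Y_z$ satisfies the hypotheses of Lemma~\ref{lem-shield}, and $\sum_zY_z\le\ep^{-3}$.

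Suppose that $R_m$ occurs and that a geodesic $P$ from $0$ to $\Gamma_{u_{n-1}}$ passes through an arc assigned to $z$. Continue $P|_{[u,u_{n-1}]}$ to $\infty$ within $\ol{O_{u_{n-1}}}$. The resulting path meets $B_{2\ep}(z)$. By~\eqref{eqn-gap}, $\ol{O_{u_{n-1}}}$ is disjoint from $B_{\ep^{1/2}}(z)$. So $P$ itself visits $B_{2\ep}(z)$ and then leaves $B_{\ep^{1/2}}(z)$, and the event $T=T_z$ of Lemma~\ref{lem-shield} occurs.

Thus on the event in~\eqref{eqn-step}, for $m$ large,
\[
\sum_zY_z\mathbf 1_{T_z\cap\Omega_n}\ \ge\ N_{n-1}-O(\ep^{-2})\ \ge\ \tfrac12(64\ep)^{-3}.
\]
By Lemma~\ref{lem-shield}, the left side has expectation at most $\ep^{\alpha-3}$. Markov's inequality gives~\eqref{eqn-step}.
\medskip

\noindent\textit{Step 3: conclusion.} For large $n$ we have $N_n\le2^j\le\ep_n^{-3}$. So if $R_m$ occurs and $N_m>\ep_m^{-3}$, then the event in~\eqref{eqn-step} occurs for some $n>m$. Hence $\BB P[R_m,\ N_m>\ep_m^{-3}]=O(\ep_m^\alpha)$, uniformly in $j$. As $j\to\infty$, $N_m$ increases to $\#X_{t,u_m}\in\BB N\cup\{\infty\}$, which is at least $\#X_{t,s}$. Now let $m\to\infty$.
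\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-finite}]
Apply Proposition~\ref{prop-finite} to $D^r$ and $h(r\cdot)-h_r(0)$, for all $r\in\BB N$ and all rational $t,s,\rho$. Every filled ball is bounded and contains a neighborhood of $0$. So a.s., for all real $0<t<s$, there are $t<t'<s'<s$ such that $X_{t',s'}$ is finite. The points $P_w(t')$ all lie in this finite set. By Lemma~\ref{lem-planar}(a), $P_w(t')=P_{w'}(t')$ implies that $P_w$ and $P_{w'}$ agree on $[0,t']$.
\end{proof}

\subsection{From finitely many geodesics to one}

Let $G_r$ be the event that all geodesics from $0$ to points of $\bdy B_r(0)$ have a common point other than $0$.

\begin{lem}\label{lem-one}
We have $\inf_{r>0}\BB P[G_r]>0$.
\end{lem}
\begin{proof}
It suffices to bound $\BB P[G_1]$ from below uniformly over the metrics $D^r$. We drop the superscript $r$. The idea is to find a sector which sees only one point of $X_{t,s}$, and to draw all geodesics into that sector by lowering the field.
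\medskip

\noindent\textit{Step 1: a regularity event.} We choose deterministic constants in the following order, independently of $r$, so that (i)--(v) hold together with probability at least $1/2$.
\begin{enumerate}[(i)]
\item Choose $s$, then $\rho$, so that $K_s\subset B_{1/4}(0)$ and $B_\rho(0)\subset K_t$, where $t=s/2$. The first inclusion is likely for small $s$ by Axiom V. For the second, Lemma~\ref{lem-tight} and Axiom V show that $D_h(0,\bdy B_{2\rho}(0))+D_h(\text{around }\BB A_{\rho,2\rho}(0))$ is a tight multiple of $\rho^{\xi Q+o(1)}e^{\xi h_\rho(0)}$. This tends to $0$ in probability, since $h_\rho(0)$ is centered Gaussian with variance $\log(1/\rho)$.
\item Choose $N$ so that $\#X_{t,s}\le N$, using Proposition~\ref{prop-finite}.
\item Divide the plane into congruent open sectors $\Sigma_1,\dots,\Sigma_{2N+1}$ with vertex $0$. Choose $L$ so that there are a loop $\pi$ around $\BB A_{1/2,3/4}(0)$ and, for each $i$, a crossing $\gamma_i$ of $\BB A_{\rho,3/4}(0)$ within the middle third of $\Sigma_i$, all of length less than $L$. This uses Axiom V and Lemma~\ref{lem-tight}.
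\item Fix $\kappa\in(0,1/10)$, depending only on $\rho$ and $N$, so that the $2\kappa$-neighborhood of $\gamma_i$ lies in $\Sigma_i$. Choose $\eta>0$ so that every path which starts in $B_{1/4}(0)$ and has length less than $\eta$ has diameter less than $\kappa$. This uses Axiom V for finitely many annuli.
\item Choose $n$ so that every point of $B_1(0)$ is $n$-surrounded, $2CL/n<\eta/2$, and $\delta:=\ep_n$ satisfies $\delta^{1/2}<\min(\kappa,\rho)$.
\end{enumerate}
Fix $M>0$ with $2Le^{-\xi M}<\eta/2$. Let $\mcl F$ be the finite set of functions of the form $M$ times a sum of distinct $\delta$-bumps supported in $B_1(0)$.

We will show that if (i)--(v) hold, then $h-f\in G_1$ for some $f\in\mcl F$. This proves the lemma, because~\eqref{eqn-cm} and the Cauchy--Schwarz inequality then give
\[
\frac12\le\sum_{f\in\mcl F}\BB P[h-f\in G_1]\le\BB P[G_1]^{1/2}\sum_{f\in\mcl F}e^{(f,f)_\nabla/2}.
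\]

\noindent\textit{Step 2: choosing a sector.} Let $E_i$ be the set of points of $\Gamma_s$ which are joined to $\infty$ by a path in $\Sigma_i\cap\ol{O_s}$. We claim that some $E_i$ meets $\Delta_s(\{p\})$ for at most one $p\in X_{t,s}$.

Suppose not. Then for each $i$ there are points $a_i,b_i\in E_i$, possibly equal, which belong to the sets $\Delta_s(\{p\})$ for two different points $p$. They are joined by a path in $\Sigma_i\cap\ol{O_s}$. By Lemma~\ref{lem-hide}(a), this path hides a closed arc $I_i$ from $a_i$ to $b_i$. The arc $I_i$ contains no point of $E_j$ for $j\ne i$. In particular, none of these $2N+1$ arcs contains an endpoint of another, so they are disjoint.

By Lemma~\ref{lem-planar}(b), the sets $\Delta_s(\{p\})$ are connected and have disjoint interiors. So they have at most $2N$ boundary points in $\Gamma_s$ altogether, and each $I_i$ contains one of them. This contradiction proves the claim. Fix an index $i$ as in the claim.
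\medskip

\noindent\textit{Step 3: lowering the field.} Run $\gamma_i$ inward from $\bdy B_{3/4}(0)$ until the first point $w$ with $\dist(w,K_s)=\delta$, and call this path $\gamma$. It meets $\pi$. Let $f\in\mcl F$ be formed from the bumps whose supports meet $\gamma\cup\pi$. Then $f\ge M$ on $\gamma\cup\pi$, and the support of $f$ misses $K_s$. Lemma~\ref{lem-loop} at $w$ gives a loop of length less than $\eta/2$ which meets both $\gamma$ and $K_s$. Hence every point of $\pi$ is at $D_{h-f}$-distance less than $s+\eta$ from $0$.

Let $P$ be a $D_{h-f}$-geodesic from $0$ to a point of $\bdy B_1(0)$. It meets $\pi$, so it first reaches the support of $f$ at a time $\tau<s+\eta$. The path $P|_{[0,\tau]}$ has the same length in both metrics and $D_{h-f}\le D_h$, so it is a $D_h$-geodesic. It ends in $O_s$. Thus $\tau>s$, $P(s)\in\Gamma_s$ and $P([s,\tau])\subset\ol{O_s}$. By (iv), $P([s,\tau])$ has diameter less than $\kappa$.

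The point $P(\tau)$ lies in the support $B$ of a bump which contains some $v\in\gamma\cup\pi$. Since $|v|<1/4+2\kappa<1/2$, we have $v\in\gamma$. Now $P([s,\tau])$, the disk $B$, the path $\gamma$ and an outward ray from $\bdy B_{3/4}(0)$ join $P(s)$ to $\infty$ within $\Sigma_i\cap\ol{O_s}$. So $P(s)\in E_i$. By Step 2, the point $P(t)$ is the same for all such $P$. Thus $h-f\in G_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-point}]
The events $G_r$ decrease as $r\downarrow0$. By Lemma~\ref{lem-one}, $G:=\bigcap_{r>0}G_r$ has positive probability.

Fix $R>0$. As in the proof of Lemma~\ref{lem-sphere}, there is a.s.\ a loop in $B_{R/2}(0)$ which surrounds $0$ and is shorter than $D_h(\text{across }\BB A_{R/2,R}(0))$. If a path between two points enclosed by this loop leaves $B_R(0)$, we can use the loop to replace it by a strictly shorter path which does not. So for small $r$, the geodesics from $0$ to points of $\bdy B_r(0)$ are the same for $D_h$ and for $D_h(\cdot,\cdot;B_R(0))$. By Axiom II, $G$ is a.s.\ determined by $h|_{B_R(0)}$. The germ $\sigma$-algebra $\bigcap_{R>0}\sigma(h|_{B_R(0)})$ of the GFF is trivial, a standard consequence of the fact that points have zero capacity. Hence $\BB P[G]=1$.

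Given $s>0$, choose $r$ with $\ol{B_r(0)}\subset K_s$. On $G$, all geodesics from $0$ to $O_s$ pass through a common point $p\ne0$. One of them ends at a point of $\BB Q^2$, so by Lemma~\ref{lem-unique} the geodesic from $0$ to $p$ is unique. Therefore all of them agree until time $D_h(0,p)>0$.
\end{proof}

\end{document}
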